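\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\std}{\mathrm{std}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{Dproblem}{D2 problem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\begin{document}

\title{Binary codes and Wall's D2 problem for quaternion groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

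\begin{abstract}
Hofmann and Nicholson showed that the quaternion groups of orders $24$, $28$ and $32$ have the D2 property, and determined how many more presentations would be needed in orders $36$ and $40$. We give a short proof of their theorem in which every calculation can be done by hand. It rests on describing a quotient of the second homotopy module by a binary code. The same description shows that the quaternion group of order $4n$ has an exotic presentation for every $n \ge 6$, as they conjectured.
\end{abstract}

\maketitle

\section{Introduction}

How can one tell two presentations of the same group apart? Write $\PP \simeq \PP'$ if the presentation complexes $X_{\PP}$ and $X_{\PP'}$ are homotopy equivalent. Inequivalent presentations of the same group and the same deficiency are called \emph{exotic}. They matter for the following question of Wall \cite[Problem D3]{Wa79}, in which a \emph{D2 complex} is a connected CW-complex $X$ with $H_i(\widetilde X)=0$ for $i>2$ and with $H^3(X;-)=0$ for all local coefficients.

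\begin{Dproblem}
Does each finite {\normalfont D2} complex have the homotopy type of a finite $2$-complex?
\end{Dproblem}

A group has the \emph{D2 property} if the answer is yes for complexes with that fundamental group. Counterexamples with infinite fundamental group have recently appeared \cite{Op26,BBMN26,Iv26}. Among finite groups, attention has centred on the quaternion groups $Q_{4n}$, beginning with a complex of Cohen and Dyer over $Q_{32}$ (see \cite{Jo03,HN25} for the history). Mannan--Popiel \cite{MP21} found an exotic presentation of $Q_{28}$, and Nicholson \cite{Ni21} deduced the D2 property for that group. Hofmann--Nicholson \cite{HN25} then settled $Q_{24}$ and $Q_{32}$.

The presentations in these works have the form
\[ \PP_W = \langle x,y \mid x^ny^{-2},\ W(x,yxy^{-1}) \rangle, \]
where $n \ge 2$ and the word $W(a,b)$ has equal exponent sums in $a$ and $b$. The word $ab$ gives the standard presentation $\PP_n^{\std}$ of $Q_{4n}$. The presentation given by $a^rb^sa^{1-r}b^{1-s}$ is denoted by $\PP_n(r;s)$.

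\subsection{Main results}

Our purpose is to give a simpler proof of the main theorem of \cite{HN25}. A presentation is \emph{balanced} if it has as many relators as generators.

\begin{thmx}[Hofmann--Nicholson] \label{thm:A}
For $n=6,7,8$, the group $Q_{4n}$ has the {\normalfont D2} property, and its balanced presentations form exactly two homotopy types, those of $\PP_n^{\std}$ and $\PP_n(2;-2)$. In addition:
\begin{enumerate}[\normalfont (i)]
\item The {\normalfont D2} property holds for $Q_{36}$ if and only if some balanced presentation of $Q_{36}$ is homotopy equivalent to neither $\PP_9^{\std}$ nor $\PP_9(2;-2)$.
\item The {\normalfont D2} property holds for $Q_{40}$ if and only if $Q_{40}$ has two homotopically distinct balanced presentations, neither of them homotopy equivalent to $\PP_{10}^{\std}$, $\PP_{10}(2;-2)$ or $\PP_{10}(3;5)$.
\end{enumerate}
\end{thmx}

The central point is that $\PP_n(2;-2) \not\simeq \PP_n^{\std}$. In \cite{HN25} this is proved by a separate calculation for each $6 \le n \le 12$, and then deduced for odd multiples of these values. We treat all $n$ at once. This confirms the conjecture, made in \cite[Section 1.1]{HN25}, that $Q_{4n}$ has an exotic presentation whenever $n \ge 6$.

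\begin{thmx} \label{thm:B}
For every $n \ge 6$, we have $\PP_n(2;-2) \not\simeq \PP_n^{\std}$.
\end{thmx}

The method also shows that no choice of $W$ supplies the presentation asked for in Theorem~\ref{thm:A}~(i).

\begin{thmx} \label{thm:C}
If $n=9$ and $\PP_W$ presents $Q_{36}$, then $\PP_W \simeq \PP_9^{\std}$ or $\PP_W \simeq \PP_9(2;-2)$.
\end{thmx}

This proves \cite[Conjecture 1.2]{HN25}. With Theorem~\ref{thm:A}~(i), it disproves \cite[Conjecture 1.1]{HN25}, according to which $Q_{4n}$ has the D2 property and the $\PP_W$ represent all its balanced presentations.

\subsection{Methods and comparison with earlier work}

The Fox derivative of $W$ is a Laurent polynomial $\lambda$. We show that the part of $\pi_2(X_{\PP_W})$ given by $(1-x^n)\pi_2(X_{\PP_W})$ is the module
\[ \{u+vj : u\lambda \equiv v\bar\lambda \bmod 2\} \subseteq \Z Q_{4n}/(x^n+1), \]
where $j=xy$, where $u,v$ are polynomials in $x$, and where $\bar x=x^{-1}$. This is the lattice of a binary code, as in Construction A of \cite{CS99}. By the inequality of arithmetic and geometric means, it is free only if the support of $\lambda$ mod $2$ in $\Z/n$ has a reflection symmetry. For $\PP_n(2;-2)$ the support is $\{0,1,3\}$, and Theorem~\ref{thm:B} follows.

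To obtain Theorem~\ref{thm:A} we must also count. Like \cite{HN25}, we rely here on Nicholson's classification theorem \cite{Ni24} and on Swan's enumeration of stably free modules \cite{Sw83}. From the latter we take only five numbers. We exhibit that many modules and read off the action of $\Aut(Q_{4n})$. Some come from codes. The others come from the pullback squares used in \cite{Sw83,BW05,Ni24,HN25}.

The argument needs no explicit generators for ideals in the individual group rings, no maximal orders and no results on the freeness of Swan modules. We also prove by hand that $\PP_{10}(3;5)$ presents $Q_{40}$, which \cite{HN25} checks with Magma. No result of \cite{HN25} is assumed.

\subsection*{Organisation of the paper}

Section~\ref{s:prelim} sets up the rings and the counting argument. Section~\ref{s:codes} computes the module of $\PP_W$ and proves Theorem~\ref{thm:B}. Section~\ref{s:small} proves Theorems~\ref{thm:A} and~\ref{thm:C}.

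\section{Preliminaries} \label{s:prelim}

Modules are left modules. Let $G=Q_{4n}$ and $j=xy$, so that $j^2=x^n$ and $jx=x^{-1}j$. For $n \ge 3$, the automorphisms of $G$ are the maps $x \mapsto x^r$, $j \mapsto x^sj$ with $r$ coprime to $2n$.

\subsection{Quotients of the integral group ring}

For a monic divisor $f$ of $x^n+1$, put
\[ R_f = \Z[x]/(f), \qquad \Lambda_f = \Z G/(f) = R_f \oplus R_fj. \]
We omit the subscript when $f=x^n+1$. An element of $R_f$ is determined by its \emph{values} at the complex roots of $f$, and the involution $\bar x=x^{-1}$ conjugates these values. In $\Lambda_f$ we have $j^2=-1$ and $ju=\bar uj$ for $u \in R_f$. Inversion in $G$ induces the anti-involution $\overline{u+vj}=\bar u-vj$. The norm
\[ \nr(g)=g\bar g=u\bar u+v\bar v \qquad (g=u+vj) \]
is central and multiplicative.

Let $\tau(u)$ be the average of the values of $u \in R$. This is the coefficient of $1$ with respect to the basis $1,x,\dots,x^{n-1}$. Hence $\tau(u\bar u)$ is the sum of the squares of the coefficients of $u$.

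For $n \in \{6,9,10\}$ we also use the factorisation $x^n+1=\varphi\psi$, where $\varphi=x^2+1$ if $n$ is even and $\varphi=x+1$ if $n=9$. Then $\psi \equiv m \bmod \varphi$, where $m=3,9,5$ respectively. Automorphisms of $G$ preserve the ideals $(\varphi)$ and $(\psi)$.

\begin{lemma} \label{lem:rings}
Let $f=x^n+1$, or let $n \in \{6,9,10\}$ and $f=\psi$.
\begin{enumerate}[\normalfont (i)]
\item If all values of $e \in R_f$ lie in $[0,1]$, then $e=0$ or $e=1$.
\item If $\omega \in R_f$ and $\omega\bar\omega=1$, then $\omega$ is a power of $x$.
\item There is a maximal ideal $\m$ of $R_f$ with $2 \in \m$ and $\bar\m=\m$.
\item Every unit of $\Lambda_f$ lies in $R_f$ or in $R_fj$ {\normalfont (cf.\ \cite[Lemma 7.5]{MOV83})}.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each value is an algebraic integer whose conjugates lie in $[0,1]$. Taking its norm shows that it is $0$ or $1$, so $e$ is idempotent. In $R$, the claim follows since $\tau(e) \in \Z$. For $n=6,10$, the ring $R_\psi=\Z[\zeta_{2n}]$ is a domain. For $n=9$, the ring $R_\psi/3=\F_3[x]/(x+1)^8$ is local, so one of the idempotents $e$, $1-e$ is divisible by $3$ and hence is zero.

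(ii) In $R$ this follows from $\tau(\omega\bar\omega)=1$, and in $\Z[\zeta_{2n}]$ it is Kronecker's theorem. For $n=9$, the ring $R$ is the fibre product of $\Z$ and $R_\psi$ over $\Z/9$. The image of $\omega \in R_\psi$ in $\Z/9$ has square $1$, so $\omega$ lifts to an element $(\pm1,\omega) \in R$, to which the first case applies.

(iii) In $R$ take $(2,x-1)$. In $R_\psi$ take $(2,\Phi_3(x))$ if $n=6,9$, and $(2,\Phi_5(x))$ if $n=10$.

(iv) Given a unit $u+vj$, apply (i) to $u\bar u/(u\bar u+v\bar v)$.
\end{proof}

\subsection{Finite 2-complexes over quaternion groups}

Let $\HT_{\min}(G)$ be the set of homotopy types of balanced presentations of $G$, and let $\SF_1(\Z G)$ be the set of isomorphism classes of stably free $\Z G$-modules of rank one. Write $I_G$ for the augmentation ideal and $P_\theta$ for the twist of a module $P$ by $\theta \in \Aut(G)$.

\begin{thm}[{Nicholson \cite[Theorems B and 5.3]{Ni24}}] \label{thm:Ni}
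There are integers $r_\theta$ coprime to $4n$ such that $P \mapsto (I_G,r_\theta) \otimes_{\Z G} P_\theta$ defines an action of $\Aut(G)$ on $\SF_1(\Z G)$, and there is an injection $\Psi$ from $\HT_{\min}(G)$ to the set of orbits. It is bijective if and only if $G$ has the {\normalfont D2} property. The orbit $\Psi(\PP)$ contains a module $P$ which fits into an exact sequence
\begin{equation} \label{eq:ext}
0 \to \Z \to P \to \pi_2(X_{\PP}) \to 0.
\end{equation}
\end{thm}

The statement in \cite{Ni24} includes all ranks. Stably free modules of rank at least two are free and are realised by adding $2$-spheres, so only rank one affects bijectivity.

\begin{thm}[{Swan \cite[Theorems III and IV, and Sections 8--12]{Sw83}}] \label{thm:Sw}
For $n=6,7,8,9,10$, the number $s_n=|\SF_1(\Z Q_{4n})|$ is $3,2,3,4,8$ respectively.
\end{thm}

We transfer the problem to $\Lambda$. Let $\cS_n$ be the set of isomorphism classes of the modules $\Lambda \otimes_{\Z G} P$ with $P \in \SF_1(\Z G)$. The group $\Aut(G)$ acts on $\cS_n$ by twisting, and the orbit of a lattice $L \subseteq \Q\Lambda$ consists of the classes of the lattices $\theta(L)$. For a presentation $\PP$ of $G$, define the $\Lambda$-module
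\[ M(\PP)=(1-x^n)\,\pi_2(X_{\PP}). \]
Up to isomorphism and twisting, it is a homotopy invariant.

For projective $P$, multiplication by $1-x^n$ induces an isomorphism $\Lambda \otimes_{\Z G} P \cong (1-x^n)P$, since it does so for free modules. In \eqref{eq:ext}, the element $x^n$ acts as $1$ on $\Z$ and as $-1$ on $(1-x^n)P$, so these submodules meet trivially. Therefore
\begin{equation} \label{eq:M}
\Lambda \otimes_{\Z G} P \cong M(\PP) \quad \text{for every sequence \eqref{eq:ext} with $P$ projective.}
\end{equation}

\begin{prop} \label{prop:count}
Let $6 \le n \le 10$ and suppose that $|\cS_n| \ge s_n$. Then $|\cS_n|=s_n$, and $\PP \mapsto M(\PP)$ is an injection $\HT_{\min}(G) \to \cS_n/\Aut(G)$. It is bijective if and only if $G$ has the {\normalfont D2} property.
\end{prop}

\begin{proof}
The surjection $\SF_1(\Z G) \to \cS_n$ is a bijection by Theorem~\ref{thm:Sw}. If $r$ is odd, then $(1-x^n)(I_G,r)$ contains $r(1-x^n)$ and $(1-x^n)^2=2(1-x^n)$, so it equals $(1-x^n)\Z G$. As $(I_G,r_\theta)$ is projective, it follows that $\Lambda \otimes_{\Z G} (I_G,r_\theta) \cong \Lambda$ as bimodules. Thus the bijection is equivariant, and we may apply Theorem~\ref{thm:Ni} and \eqref{eq:M}.
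\end{proof}

\section{Presentations for quaternion groups and binary codes} \label{s:codes}

In this section we check that the presentations in Theorem~\ref{thm:A} present the right groups, compute $M(\PP_W)$, and decide when this module is free.

\subsection{The groups presented}

In the group presented by $\PP_W$, put $a=x$ and $b=yxy^{-1}$. The element $y^2=a^n=b^n$ is central, so conjugation by $y$ interchanges $a$ and $b$. Since $W$ is a consequence of $ab$, imposing $ab=1$ gives a surjection onto $G$. Hence $\PP_W$ presents $G$ exactly when $ab=1$ already holds, and we then use this identification.

\begin{lemma} \label{lem:presents}
$\PP_n(2;-2)$ presents $Q_{4n}$ for all $n \ge 2$, and $\PP_{10}(3;5)$ presents $Q_{40}$.
\end{lemma}

\begin{proof}
For $\PP_n(2;-2)$ we repeat the argument of \cite[Section 3]{MP21}. We have $b^3a^2=ab^2$ and $a^3b^2=ba^2$. Thus $a^2b^3a^2=ba^2$, that is, $a^2b^2=1$. Then $a=a^3b^2=ba^2$, so $ab=1$.

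For $\PP_{10}(3;5)$, first work in the quotient $H$ of $\langle a,b\rangle$ by the central subgroup $\langle y^2\rangle$. Here $a^{10}=b^{10}=1$ and $b^4=a^3b^5a^{-2}$. In particular, $a^{-1}b^4=a^2b^5a^{-2}$ has square $1$. Rearranging these relations, and those with $a$ and $b$ interchanged, gives
\begin{gather*}
b^6=a^{-1}b^4a^{-1}, \qquad a^3=b^4a^2b^5, \qquad b^8=a^5b^7a^4, \qquad a^6=b^{-1}a^4b^{-1}, \\
b^6=a^2b^5a^{-3}, \qquad a=b^4a^{-1}b^4, \qquad a^4=b^3a^5b^{-2}.
\end{gather*}
Let $g=b^6a^4$. Applying the first row from left to right, we find
\[ g=a^{-1}b^4a^3=a^{-1}b^8a^2b^5=a^4b^7a^6b^5=a^4gb^4. \]
Hence $hb^4h^{-1}=a^{-4}$ for all $h \in \langle a\rangle g\langle b\rangle$. By the second row, $g=a^2b^5a=a^2b^{-1}a^{-1}b^4$ and $g=b^{-1}a^5b^{-2}$. So we may take both $h=b^{-1}a^{-1}$ and $h=b^{-1}a^5$, which shows that $a^6$ commutes with $b^4$. Equivalently, $a^2$ commutes with $b^2$. Then so does $a^3=b^4a^2b^5$, and $b^2$ is central in $H$. By symmetry $a^2$ is central, and $W=1$ reduces to $ab=1$.

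Thus $H$ is cyclic. Its central extension $\langle a,b\rangle$ is therefore abelian, and $W=1$ gives $ab=1$ there as well.
\end{proof}

\subsection{The second homotopy group as a code}

Let $\lambda \in \Z[x^{\pm1}]$ be the Fox derivative $\partial W/\partial a$ evaluated at $a=x$, $b=x^{-1}$. Equivalently, write $W$ as a product of words $a^c(ab)^{\pm1}a^{-c}$ and add up the corresponding terms $\pm x^c$. For $\PP_n^{\std}$, $\PP_n(2;-2)$ and $\PP_{10}(3;5)$ we get, respectively,
\begin{equation} \label{eq:lambda}
\lambda=1, \qquad \lambda=1+x-x^3, \qquad \lambda=1+x+x^2-x^{-3}-x^{-4}.
\end{equation}
The comparison of boundary maps at the start of the next proof is as in \cite[Sections 4 and 6]{MP21} and \cite[Section 3.3]{HN25}.

\begin{prop} \label{prop:code}
Suppose that $\PP_W$ presents $G$. Then $M(\PP_W) \in \cS_n$ and, for each monic divisor $f$ of $x^n+1$, the module $\Lambda_f \otimes_\Lambda M(\PP_W)$ is isomorphic to
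\[ M_f(\lambda):=\{u+vj \in \Lambda_f : u\lambda \equiv v\bar\lambda \bmod 2\}=2\Lambda_f+R_f(\bar\lambda+\lambda j). \]
Moreover $(2,\lambda,\bar\lambda)=R_f$, and the norms of the elements of $M_f(\lambda)$ generate the ideal $2R_f$.
\end{prop}

\begin{proof}
Let $\partial,\partial' \colon \Z G^2 \to \Z G^2$ be the second boundary maps for the universal covers of the complexes of $\PP_n^{\std}$ and $\PP_W$. The second description of $\lambda$ gives $\partial'(c,d)=\partial(c,d\lambda)$. By the standard periodic resolution \cite[p.~253]{CE56}, we have $\ker\partial=\Z G\cdot(x-1,1-j)$. The two maps have the same image, so $(0,1) \in (\Z G \oplus \Z G\lambda)+\ker\partial$. It follows that
\[ q \colon \Z G^2 \to \Z G, \qquad (s,d) \mapsto s(1-j)-d\lambda \]
is onto, and $P=\ker q$ is stably free of rank one. The map $(s,d) \mapsto (s(x-1),d)$ sends $P$ onto $\ker\partial'=\pi_2(X_{\PP_W})$. Its kernel consists of the $(s,0)$ with $sx=sj=s$, and so is the trivial module $\Z$. By \eqref{eq:M}, $M(\PP_W) \cong \Lambda \otimes_{\Z G} P$.

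Since $q$ splits, $\Lambda_f \otimes_{\Z G} P$ is the kernel of the same map over $\Lambda_f$. As $\nr(1-j)=2$, the second coordinate identifies this kernel with $\{d : d\lambda \in \Lambda_f(1-j)\}$. Now
\[ (u+vj)(1-j)=(u+v)+(v-u)j, \qquad (u+vj)\lambda=u\lambda+v\bar\lambda j. \]
So $\Lambda_f(1-j)$ consists of the elements whose two coordinates agree mod $2$, and the kernel is $M_f(\lambda)$. The same formulae and the surjectivity of $q$ give $\alpha,\beta \in R_f$ with $\alpha\lambda+\beta\bar\lambda \equiv 1 \bmod 2$. If $u\lambda \equiv v\bar\lambda$, then $(u,v) \equiv (\alpha v+\beta u)(\bar\lambda,\lambda)$. This proves the second description of $M_f(\lambda)$.

That description shows that all norms lie in $2R_f$. The elements $2$, $\bar\lambda+\lambda j$ and $2+\bar\lambda+\lambda j$ have half-norms $2$, $\lambda\bar\lambda$ and $2+\lambda+\bar\lambda+\lambda\bar\lambda$. A maximal ideal containing these would contain $2$, $\lambda$ and $\bar\lambda$, so they generate $R_f$.
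\end{proof}

\subsection{A criterion for freeness}

\begin{thm} \label{thm:free}
Suppose that $\PP_W$ presents $G$, and let $f$ be as in Lemma~\ref{lem:rings}. Then $M_f(\lambda)$ is free if and only if $\lambda \equiv x^c\bar\lambda \bmod 2R_f$ for some $c \in \Z$.
\end{thm}

\begin{proof}
If the congruence holds, then $1+x^cj \in M_f(\lambda)$. It is a free generator, because $2=(1-x^cj)(1+x^cj)$ and $\bar\lambda+\lambda j \equiv \bar\lambda(1+x^cj) \bmod 2$.

Conversely, let $u+vj$ generate $M_f(\lambda)$. By Proposition~\ref{prop:code}, $u\bar u+v\bar v=2\varepsilon$ with $\varepsilon \in R_f^\times$. By the inequality of arithmetic and geometric means, all values of
\[ e=u\bar u\,v\bar v\,\varepsilon^{-2} \in R_f \]
lie in $[0,1]$. Hence $e$ is $0$ or $1$.

Take $\m$ as in Lemma~\ref{lem:rings}~(iii). It contains neither $\lambda$ nor $\bar\lambda$, so $u \in \m$ if and only if $v \in \m$. If both lay in $\m$, then $M_f(\lambda)$ would lie in $\m+\m j$, which does not contain $\bar\lambda+\lambda j$. Thus $e \notin \m$, and so $e=1$. Consequently $u$ is a unit, and equality of the means gives $u\bar u=v\bar v$. By Lemma~\ref{lem:rings}~(ii), $v=x^cu$ for some $c$. Now cancel $u$ from $u\lambda \equiv v\bar\lambda$.
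\end{proof}

We identify an element of $R/2=\F_2[x]/(x^n-1)$ with its support in $\Z/n$, and call the size of the support its \emph{weight}. Theorem~\ref{thm:free} says that $M(\PP_W)$ is free precisely when the support of $\lambda$ is preserved by a reflection $r \mapsto c-r$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By \eqref{eq:lambda}, the module $M(\PP_n^{\std})$ is free. For $\PP_n(2;-2)$, the support $\{0,1,3\}$ cuts $\Z/n$ into arcs of lengths $1$, $2$ and $n-3$. These are distinct when $n \ge 6$, so no reflection preserves the support. Hence $M(\PP_n(2;-2))$ is not free, and neither is any twist of it.
\end{proof}

For $n=9,10$, call a $\Lambda$-module $L$ \emph{$\psi$-free} if $\Lambda_\psi \otimes_\Lambda L$ is free. This property is also unchanged by twisting.

\begin{corollary} \label{cor:psi}
For $n=9,10$, the module $M(\PP_n(2;-2))$ is not $\psi$-free. The module $M(\PP_{10}(3;5))$ is $\psi$-free but not free.
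\end{corollary}

\begin{proof}
In the first case, $\lambda+x^c\bar\lambda \in R/2$ has weight $2$, $4$ or $6$ for every $c$. The non-zero multiples of $\psi$ have weight $9$ if $n=9$, and weight $5$ or $10$ if $n=10$.

In the second case, $\lambda$ has support $\{0,1,2,6,7\}$. A reflection preserving this set would preserve the run $\{0,1,2\}$, and would then send $7$ to $5$. So there is none. However, $r \mapsto 5-r$ sends the set to its complement, so $\lambda+x^5\bar\lambda \equiv (1+x)\psi \bmod 2$.
\end{proof}

\section{Quaternion groups of small order} \label{s:small}

We now prove Theorem~\ref{thm:A}, taking the five groups in turn. Each time we find $s_n$ elements of $\cS_n$, count their orbits and apply Proposition~\ref{prop:count}. Throughout, $M \subseteq \Lambda$ is the ideal which Proposition~\ref{prop:code} associates to $\PP_n(2;-2)$. We have seen that it is not free.

\subsection{Constructing and comparing modules}

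Let $n \in \{6,9,10\}$. Then $\Lambda$ is the fibre product of $\Lambda_\varphi$ and $\Lambda_\psi$ over $A=\Lambda_\varphi/m\Lambda_\varphi$. For even $n$ put $i=x^{n/2}$. Thus $A=(\Z/9)[j]$ if $n=9$, and otherwise $A$ is the quaternion algebra $\F_m[i,j]$. For $t \in A$ of norm $1$, let
\[ N_t=\{(g,h) \in \Lambda_\varphi \times \Lambda_\psi : gt=h \text{ in } A\}. \]
Note that $\theta(N_t)=N_{\theta(t)}$ for $\theta \in \Aut(G)$.

\begin{lemma} \label{lem:patch}
The module $N_t$ lies in $\cS_n$, and $\Lambda_\psi \otimes_\Lambda N_t$ is free. If $N_t \cong N_{t'}$, then $t'=h_1^{-1}th_2$ for some $h_1 \in \Lambda_\varphi^\times$ and $h_2 \in \Lambda_\psi^\times$.
\end{lemma}

\begin{proof}
We use the fact that a lattice in $\Q G$ which is generated at every prime by an element of reduced norm $1$ is stably free. This is part of Fr\"ohlich's description of the class group \cite{Fr75}, \cite[\S49A]{CR87}.

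Let $p$ be the prime dividing $m$. Lift $t$ to $\tilde t$ in the subring $\Z_p[j]$ or $\Z_p[i,j]$ of $\Z_p \otimes \Lambda_\psi$. Dividing by a square root of its norm in $1+m\Z_p$, we may assume that $\nr(\tilde t)=1$. The algebra $\Q_p \otimes \Lambda_\psi$ is a direct factor of $\Q_pG$ with reduced norm $\nr$. Let $\alpha$ be $\tilde t$ on this factor and $1$ on its complement. The lattice generated by $\alpha$ at $p$ and by $1$ elsewhere is stably free. Comparing completions shows that its extensions to $\Lambda$ and $\Lambda_\psi$ are $N_t$ and $\Lambda_\psi$.

An isomorphism $N_t \to N_{t'}$ is right multiplication by some $(h_1,h_2) \in (\Q\Lambda)^\times$. Both modules project onto $\Lambda_\varphi$ and onto $\Lambda_\psi$, so $h_1$ and $h_2$ are units of these rings. Applying the isomorphism to an element $(1,h)$ gives $h_1t'=th_2$.
\end{proof}

For $n=8,10$ we will compare $M$ with one of its twists. The next lemma lets us take any isomorphism to be an isometry (compare \cite{NT57} for the related problem on circulants).

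\begin{lemma} \label{lem:units}
Let $n \in \{8,10\}$. If all values of $\varepsilon \in R^\times$ are positive, then $\varepsilon=\eta^2$ for some $\eta=\bar\eta \in R^\times$.
\end{lemma}

\begin{proof}
The form $\tau(\varepsilon u\bar v)$ makes $R$ a positive definite unimodular lattice on which $x$ acts isometrically. Since $\varepsilon=\bar\varepsilon$, we have $\tau(\varepsilon) \equiv \varepsilon \equiv 1 \bmod (2,x-1)$, so the lattice is odd. It is therefore $\Z^8$, $\Z^{10}$ or $E_8 \oplus \Z^2$ by \cite{Kn57}, and it has a vector $u$ of length $1$.

Vectors of length $1$ are orthogonal or equal up to sign. So the ideal $Ru$ is unimodular and is a direct summand of $R$ as an ideal. By Lemma~\ref{lem:rings}~(i), it equals $R$. Thus $u,xu,\dots,x^{n-1}u$ is an orthonormal basis, which means that $\varepsilon u\bar u=1$. As $\bar u$ also has length $1$, we have $\bar u=x^cu$ for some $c$. The involution is trivial on $R/(2,x^2+1)$, where $x$ has order $2$, so $c$ is even. Take $\eta=(x^{c/2}u)^{-1}$.
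\end{proof}

Let $D=G/\langle x^n\rangle$, a dihedral group of order $2n$. Then $\Lambda/2=\F_2D$, and we view its elements as subsets of $D$. If $2\Lambda \subseteq L \subseteq \Lambda$, a \emph{tetrad} of $L$ is a four-element subset which belongs to the code $L/2\Lambda$.

\begin{lemma} \label{lem:iso}
Let $n \in \{8,10\}$ and $\theta \in \Aut(G)$. If $M \cong \theta(M)$, then $Mh=\theta(M)$ for some $h \in \Q\Lambda$ satisfying one of the following.
\begin{enumerate}[\normalfont (a)]
\item $h \in G$, so that right translation by $h$ takes tetrads of $M$ to tetrads of $\theta(M)$.
\item $2h$ is a sum, with signs, of the elements of a tetrad $T$ of $\theta(M)$, and $T^{-1}$ is a tetrad of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Mh=\theta(M)$ for some $h \in (\Q\Lambda)^\times$. The norms of each ideal generate $2R$, so $\nr(h) \in R^\times$. Dividing by the central unit given by Lemma~\ref{lem:units}, we may assume that $\nr(h)=1$. Both ideals contain $2$, so $2h \in \theta(M)$ and $2\bar h=2h^{-1} \in M$. The squares of the coefficients of $2h$ add up to $\tau(\nr(2h))=4$. Hence its non-zero coefficients are either a single $\pm2$ or four $\pm1$'s.
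\end{proof}

In both cases the code will have the form
\begin{equation} \label{eq:graph}
M/2\Lambda=\{u+wuk : u \in R/2\},
\end{equation}
where $k=x^cj$ for some $c$, and $w \in R/2$ has weight $5$ and square $1$. If one of $u$, $wu$ has weight $1$, then the other has weight $5$. So the tetrads are given by those $u$ for which $u$ and $wu$ both have weight $2$.

\subsection{The group $Q_{24}$}

The following lemma will serve for $Q_{40}$ too. The orbit count it gives for $Q_{24}$ was first obtained in \cite[Section 9]{Ni24}.

\begin{lemma} \label{lem:perm}
Let $n \in \{6,10\}$. The set of isomorphism classes of the $N_t$ maps equivariantly onto an $\Aut(G)$-set whose orbits have sizes $1,2$ if $n=6$, and sizes $1,2,1,2$ if $n=10$.
\end{lemma}

\begin{proof}
We have $A \cong \mathrm{M}_2(\F_m)$, with $\nr$ the determinant. So $A^\times/\F_m^\times \cong \PGL_2(\F_m)$ is $S_4$ or $S_5$, and the elements of norm $1$ map onto the alternating group. The group $\Lambda_\varphi^\times=\{\pm1,\pm i,\pm j,\pm ij\}$ maps onto a four-group $V$ of even permutations, which we take to act on $\{1,2,3,4\}$.

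Units of $\Lambda_\psi$ commute with $i$ up to sign, by Lemma~\ref{lem:rings}~(iv). By Lemma~\ref{lem:patch}, the $V$-conjugacy class of the involution $tit^{-1}$ is therefore an isomorphism invariant of $N_t$. Every even involution occurs, since these are conjugate in the alternating group. Each of the three partitions $\{a,b\} \sqcup \{c,d\}$ of $\{1,2,3,4\}$ gives the $V$-class of $(ab)(cd)$. If $n=10$, it also gives the $V$-class of $(ab)(c5)$. These classes are distinct, and there are no others.

Automorphisms of $G$ act on $A$ by $i \mapsto \pm i$, $j \mapsto i^sj$. These maps are the conjugations by elements of $\langle j,1+i\rangle$, and the invariant is equivariant for them. The element $j \in V$ fixes every class. The element $1+i$ has square $2i$, so it is a $4$-cycle on $\{1,2,3,4\}$. It fixes one partition and interchanges the other two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} for $n=6$]
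Since $s_6=3$, the $N_t$ exhaust $\cS_6$ and the map in Lemma~\ref{lem:perm} is bijective. So there are two orbits. They are those of $\Lambda$ and $M$, and Proposition~\ref{prop:count} gives the result.
\end{proof}

\subsection{The group $Q_{28}$}

\begin{proof}[Proof of Theorem~\ref{thm:A} for $n=7$]
Since $s_7=2$, we have $\cS_7=\{\Lambda,M\}$. Apply Proposition~\ref{prop:count}.
\end{proof}

\subsection{The group $Q_{32}$}

\begin{lemma} \label{lem:32}
If $n=8$ and $\theta \colon x \mapsto x$, $j \mapsto xj$, then $M \not\cong \theta(M)$.
\end{lemma}

\begin{proof}
In $R/2$ we have $\lambda=w\bar\lambda$ for $w=1+x+x^3+x^5+x^7$, so \eqref{eq:graph} holds with $k=j$. Let $u=x^r+x^s$ have weight $2$. If $r-s$ is odd, then $wu$ has weight $6$, and if $r-s$ is even, then $wu=u$. So the tetrads of $M$ and of $\theta(M)$ are, respectively,
\[ (x^r+x^s)(1+j) \quad\text{and}\quad (x^r+x^s)(1+xj), \qquad r \ne s \in \Z/8,\quad r \equiv s \bmod 2. \]
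The character of $D$ given by $x \mapsto -1$, $j \mapsto 1$ is constant on every tetrad of $M$ and on no tetrad of $\theta(M)$. Translation and inversion preserve this property, so neither case of Lemma~\ref{lem:iso} can occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} for $n=8$]
Since $s_8=3$, we have $\cS_8=\{\Lambda,M,\theta(M)\}$. The orbits are those of $\Lambda$ and $M$. Apply Proposition~\ref{prop:count}.
\end{proof}

\subsection{The group $Q_{36}$}

\begin{proof}[Proof of Theorem~\ref{thm:A}~{\normalfont (i)}]
The elements $1$, $1+3j$, $1-3j$ of the commutative ring $A=(\Z/9)[j]$ have norm $1$ and form a group. This group meets $(\Z/9)^\times\langle j\rangle$ trivially, and the latter contains the images of $\Lambda_\varphi^\times=\langle j\rangle$ and $\Lambda_\psi^\times$ by Lemma~\ref{lem:rings}~(iv). By Lemma~\ref{lem:patch}, the modules $N_1$, $N_{1+3j}$, $N_{1-3j}$ are distinct and $\psi$-free. As $M$ is not $\psi$-free and $s_9=4$, we obtain
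\[ \cS_9=\{N_1,\ N_{1+3j},\ N_{1-3j},\ M\}. \]
Automorphisms act on $A$ by $j \mapsto \pm j$, with both signs occurring, so there are three orbits. Two are realised by $\PP_9^{\std}$ and $\PP_9(2;-2)$. By Proposition~\ref{prop:count}, the D2 property holds exactly when there is a third homotopy type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We have $R/2 \cong \F_2 \times \F_4 \times \F_{64}$. The involution preserves each factor and is non-trivial on the last two. Since $\lambda$ and $\bar\lambda$ generate the unit ideal of $R/2$, both are units there. So $M(\PP_W) \cong \{u+vj : v \equiv wu \bmod 2\}$ with $w=\lambda/\bar\lambda$.

The solutions of $w\bar w=1$ form a group of order $1\cdot3\cdot9$, in which $\langle x\rangle=\langle x^2\rangle$ has index $3$. Multiplying the ideal on the right by $x$ or $j$ replaces $w$ by $x^{-2}w$ or $w^{-1}$. Hence the modules $M(\PP_W)$ fall into at most two isomorphism classes. By the injectivity in Proposition~\ref{prop:count}, the $\PP_W$ fall into at most two homotopy types. Theorem~\ref{thm:B} identifies them.
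\end{proof}

\subsection{The group $Q_{40}$}

\begin{lemma} \label{lem:40}
If $n=10$ and $\theta \colon x \mapsto x$, $j \mapsto ij$, then $M \not\cong \theta(M)$.
\end{lemma}

\begin{proof}
Put $k=x^6j$, $z=x+x^{-1}$ and $w=1+(1+i)z$. In $R/2$, the element $w$ has support $\{0,1,4,6,9\}$ and $\lambda=x^6w\bar\lambda$, so \eqref{eq:graph} holds. This support meets its translate by $d$ in two points for $1 \le d \le 4$, and in four points for $d=5$. Hence the tetrads of $M$ are the elements $x^r(1+i)(1+k)$. They are the left cosets of the self-normalising subgroup $U=\{1,i,k,ik\}$ of $D$. Since $\theta(U)=U$, the ideal $\theta(M)$ has the same tetrads.

Suppose that $Mh=\theta(M)$ as in Lemma~\ref{lem:iso}. The set $Uh$ in case (a), or $T$ in case (b), is both a left and a right coset of $U$, and so equals $U$. Thus $h$ is one of
\[ \pm1,\quad \pm i,\quad \pm k,\quad \pm ik,\quad \tfrac12(\pm1\pm i\pm k\pm ik). \]
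These elements form the binary tetrahedral group, which is generated by $i$ and $\rho=\frac12(1+i)(1+k)$.

Let $M'$ be the image of $M$ in $\Lambda_\psi$. It is generated by $2$ and $1+wk$, and consists of the $u+vk$ with $v \equiv wu \bmod 2$. We claim that it is stable under right multiplication by $i$ and $\rho$. It contains $2i$, $2\rho$ and $(1+wk)i=i(1-wk)$. It also contains
\[ (1+wk)\rho=(i-z)+(1+z)k, \]
because, modulo $2$,
\[ w(i-z)+(1+z) \equiv (1+i)(1+z+z^2) \equiv 1+x+\dots+x^9 \equiv (1+x)\psi. \]
This proves the claim, and so $\theta(M')=M'h=M'$. But then $1+iwk \in M'$, so $iw \equiv w \bmod 2$. As $w^2 \equiv 1$, this gives $1+i \in 2\Z[\zeta_{20}]$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}~{\normalfont (ii)}]
By Lemmas~\ref{lem:patch} and~\ref{lem:perm}, the $N_t$ give at least six $\psi$-free elements of $\cS_{10}$. By Corollary~\ref{cor:psi} and Lemma~\ref{lem:40}, $M$ and $\theta(M)$ give two more which are not $\psi$-free. Since $s_{10}=8$, there are no others, and the map in Lemma~\ref{lem:perm} is bijective. Hence $\cS_{10}$ has $4+1=5$ orbits.

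By Corollary~\ref{cor:psi}, the presentations $\PP_{10}^{\std}$, $\PP_{10}(2;-2)$ and $\PP_{10}(3;5)$ realise three different orbits. By Proposition~\ref{prop:count}, the D2 property holds exactly when there are two further homotopy types.
\end{proof}

\end{document}
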